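\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathbb T}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{Limit shapes for 2D near-critical first-passage percolation\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first-passage percolation on the triangular lattice with i.i.d.\ site weights of an arbitrary law $F$ on $[0,\infty]$. We prove that the rescaled limit shape tends to a Euclidean disk whenever $F$ approaches criticality. In particular this holds as $F(0)\uparrow1/2$, uniformly in the law of the positive weights, which extends a theorem of Yao for Bernoulli weights. It also holds for the chemical distance in supercritical percolation as $p\downarrow1/2$, which proves a conjecture of Benjamini on this lattice. The proof copies a geodesic onto a reflected lattice. The large weights are matched by the near-critical scaling limit of Garban, Pete and Schramm. The small weights, which this limit does not see, are compared by a symmetry argument.
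\end{abstract}

\section{Introduction}
\subsection{The model and main result}
First-passage percolation (FPP) is the random metric defined by independent weights on a lattice; see \cite{ADH,Kes86} for background. We work on the triangular lattice $\T=\Z+e^{\pi i/3}\Z$, whose critical probability for site percolation is $1/2$. The sites carry i.i.d.\ weights $t(v)\in[0,\infty]$ with law $F$. The passage time $T(\pi)$ of a path is the sum of its weights, and $T(x,y)$ is the least passage time of a path between the sites closest to $x$ and $y$. Write $F(x)=F([0,x])$ and let $g(u)=\inf\{x:F(x)\ge u\}$ be the quantile function. We always assume
\begin{equation}\label{basic}
F(0)<1/2<F([0,\infty)).
\end{equation}

For bounded weights, $T(0,nz)/n$ converges a.s.\ and in $L^1$ to a norm $\mu_F(z)$, the \textbf{time constant}. For general $F$ we let $\mu_F$ be the increasing limit, as $M\to\infty$, of the time constants of the weights $t\wedge M$. It is finite by \eqref{crude} below. It is the usual time constant, also when the weights may be infinite, by the continuity theorems of \cite{CK,GMPT}; like the shape theorem, these are stated for $\Z^d$ and carry over to $\T$. The \textbf{limit shape} is $\mathcal B_F=\{z:\mu_F(z)\le1\}$.

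Yao \cite{Yao} studied the Bernoulli law $p\delta_0+(1-p)\delta_1$. With $L(p)$ the correlation length defined there, he found a constant $\nu>0$ such that
\begin{equation}\label{yao}
L(p)\,\mu_{p\delta_0+(1-p)\delta_1}(u)\to\nu\qquad\text{as $p\uparrow1/2$, uniformly in $|u|=1$.}
\end{equation}
Thus the limit shape becomes round. Our main result shows that this happens however criticality is approached.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $\delta>0$ such that every law $F$ satisfying \eqref{basic} and
\begin{equation}\label{near}
g(1/2-\delta)\le\delta\,g(1/2+\delta)
\end{equation}
has
\[
\max_{|u|=1}\mu_F(u)\le(1+\epsilon)\min_{|u|=1}\mu_F(u).
\]
\end{theorem}

In each of the following cases, \eqref{near} eventually holds for every fixed $\delta$.

\begin{corollary}\label{cor}
The set $\mu_F(1)\mathcal B_F$ tends to the closed unit disk in the Hausdorff metric in each of these limits.
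\begin{enumerate}[(i)]
\item $F(0)\uparrow1/2$, with no condition on the law of the positive weights.
\item $F([0,\infty))\downarrow1/2$. For $F=p\delta_1+(1-p)\delta_\infty$, this says that the limit shape of the chemical distance on the infinite cluster becomes round as $p\downarrow1/2$.
\item $F$ tends weakly to a law $F_*$ with $F_*(0)=1/2$ or $F_*([0,\infty))=1/2$.
\item The weights are $e^{\beta U}$, with $U$ uniform on $[0,1]$, and $\beta\to\infty$.
\end{enumerate}
\end{corollary}

The proof also extends the limit \eqref{yao} itself.

\begin{theorem}\label{const}
Let $G$ be any law on $(0,\infty)$, let $I$ be the infimum of its support, and let $F_p=p\delta_0+(1-p)G$. Then $L(p)\mu_{F_p}(u)\to I\nu$ as $p\uparrow1/2$, uniformly in $|u|=1$.
\end{theorem}

\begin{remark}
If \eqref{near} fails along a sequence for one fixed $\delta$, then after rescaling the weights a subsequence converges to a law satisfying \eqref{basic}. By continuity, the shapes along the sequence can become round only if that non-critical law has a disk as its limit shape, which is believed never to happen. So the hypothesis of Theorem \ref{main} should be optimal. We obtain no rate of convergence, and we do not treat the square lattice.
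\end{remark}

\subsection{Strategy of proof}
For Bernoulli weights, a geodesic pays at boundedly many pivotal sites per correlation length, and these sites are visible in the near-critical scaling limit. For general weights, part or all of the passage time may come from a diverging number of individually negligible weights. We do not construct a scaling limit for this part. Instead we compare the lattice with a mirror image of itself, in three steps.

\textbf{Step 1.} \emph{Passage times inside near-critical clusters.} After averaging over the weights, these have a typical size $b_s$ at scale $s$, with good moment bounds and polynomial growth in $s$. With positive probability, a cost of order $b_s$ is paid between two cut sites of a rectangle.

\textbf{Step 2.} \emph{Favourable bottlenecks.} We couple the two lattices so that their macroscopic connections agree. By symmetry, with positive probability the passage between two cut sites is almost as cheap in the second lattice as in the first. A sprinkling argument shows that \emph{every} open path passes through many such bottlenecks.

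\textbf{Step 3.} \emph{Copying a geodesic.} We remove favourable bottlenecks from a geodesic at many successive scales. At one of these scales, what remains is so sparse that it can be copied at negligible cost. The large weights are copied one by one.

\subsection{Relations to previous works}
\begin{itemize}
\item \emph{Near-critical FPP.} Chayes, Chayes and Durrett \cite{CCD} found the order of the Bernoulli time constant. The closest earlier result is \eqref{yao}, which we use only for Theorem \ref{const}. From \cite{Yao} we take the use of six-arm estimates to show that nearby clusters touch. The underlying scaling limit is that of \cite{GPS13,GPS18}. Duminil-Copin \cite{DC} used it to show that the Wulff crystal becomes round.
\item \emph{Chemical distance.} The statement on the chemical distance in Corollary \ref{cor}(ii) was conjectured by Benjamini \cite{Ben}. It is also posed in \cite{DC}, and is recorded as a conjecture in the recent paper \cite{Yao26}. At criticality, Miller and Yuan \cite{MY} constructed the continuum metric and proved its uniqueness, and \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} proved that the chemical distance converges to it. We do not use these results. However, the idea of comparing two metrics by forcing geodesics through regions where they compare well comes from the uniqueness proofs in \cite{GM,MY}.
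\item \emph{Other borrowed ideas.} Reflections are used to obtain rotation invariance in \cite{DKKMO}. Inserting a pattern at one of many scales, conditionally on an arm event, is in the spirit of \cite{DHS}. Lemma \ref{forcing} is a coarse form of the enhancement principle of \cite{AG}. Bypassing bad boxes by open circuits follows \cite{AP,GMPT}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{pre} collects known results and constructs the coupling. Section \ref{gates} contains the percolation arguments about bottlenecks. Section \ref{inside} carries out Step 1. In Section \ref{compare} we compare the two lattices and prove the theorems.

\section{Notation and preliminaries}\label{pre}
Distances and diameters are in the $L^\infty$ norm. Paths are self-avoiding, while walks need not be. We put $\Lambda_r(x)=x+[-r,r]^2$ and $A(x;r,r')=\Lambda_{r'}(x)\setminus\Lambda_r(x)$. The \textbf{$r$-cells} are the squares of side $r$ centred at the points of $r\Z^2$; we often identify a cell with its centre. Scales denoted by $s,S,\rho,R$ are powers of $2$. The lattice may be any rotated copy of $\T$. Constants $c,C>0$ do not depend on the rotation, on $F$ or on $p$.

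Until Section \ref{end}, the weights are bounded. We write $t(v)=g(U_v)$, with i.i.d.\ uniform \textbf{labels} $U_v\in[0,1]$. At \textbf{level} $p$, a site is \textbf{open} if $U_v\le p$, and \textbf{closed} otherwise. Put
\[
\xi(p)=|p-1/2|^{-4/3}.
\]
By \cite{Kes87,DGLZ}, this is of the order of the correlation length.

\subsection{Classical results for planar percolation}
See \cite{Kes87,Nol} for the following facts. Except for the statement on circuits, they concern scales at most $K\xi(p)$, and the constants depend on $K$.
\begin{enumerate}[(i)]
\item \emph{Crossings.} The RSW bounds hold. By the BK inequality, the maximal number $N(x,s)$ of disjoint open paths of diameter at least $s$ in $\Lambda_{5s}(x)$ has a uniformly exponential tail. If $p>1/2$, an annulus of fixed shape and size $r$ contains an open circuit around its hole with probability at least $1-Ce^{-cr/\xi(p)}$. If $p<1/2$, the same holds for closed circuits.
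\item \emph{Arms.} Let $\mathcal A_4$ be the alternating four-arm event, and $\mathcal A_5$ the five-arm event with order open, closed, closed, open, closed. Between radii $r<r'$, their probabilities are of order $(r/r')^{5/4}$ (see \cite{DGLZ}) and $(r/r')^2$. Six disjoint arms, not all of one colour, have probability at most $C(r/r')^{2+c}$.
\item \emph{Mixed arms.} Given $p^-<p^+$, we speak of \textbf{mixed four arms} if $\mathcal A_4$ holds in some configuration lying between those at levels $p^-$ and $p^+$. If $r'\le K\min\xi(p^\pm)$, this has probability at most $C(r/r')^{5/4}$; see \cite[Section 8]{GPS18} and \cite[Section 2]{GPSb}.
\item \emph{Gluing.} Well-separated arms can be prolonged along prescribed disjoint corridors. This costs a constant factor within one scale, and a factor comparable to the arm probability across several scales \cite[Section 4]{Nol}. One conditions on the region where the event at hand is not monotone, and applies FKG separately in the disjoint zones reserved for open and for closed paths \cite[Lemma 13]{Nol}. We call this \textbf{gluing}.
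\item \emph{Separation.} Let $\tau>0$. Outside an event of probability $\tau$ that depends on $A(0;r/2,2r)$, arms reaching $\partial\Lambda_r(0)$ can be chosen to end in one of finitely many well-separated patterns suitable for gluing. The list of patterns depends only on $\tau$ \cite[Lemma 15]{Nol}.
\end{enumerate}

\begin{lemma}\label{rare}
Let $p^-<p^+$ be within $KR^{-3/4}$ of $1/2$, and fix $\delta,q\in(0,1)$. If $\eta$ is small and $R$ is large, the following hold in $\Lambda_{100R}(0)$ with probability at least $1-q$.
\begin{enumerate}[(a)]
\item No two sites at distance at most $\eta R$ both have labels in $(p^-,p^+]$ and mixed four arms to distance $\delta R$.
\item Fewer than $\delta/(100\eta)$ of the $\eta R$-cells have mixed four arms to distance $\delta R$.
\item At level $p^-$, no box of radius $\eta R$ has six arms, not all of one colour, to distance $\delta R$.
\end{enumerate}
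\end{lemma}
\begin{proof}
Up to constants depending on $K$ and $\delta$, the expected number of pairs in (a) is at most
\[
R^2\sum_{d\le\eta R}d\cdot R^{-3/2}\,d^{-5/2}(d/R)^{5/4}=O(\eta^{3/4}).
\]
The expected numbers of offending cells in (b) and (c) are $O(\eta^{-3/4})$ and $O(\eta^c)$.
\end{proof}

\subsection{Near-critical scaling limit}
A \textbf{connection event} says that two disjoint rectangles are joined, inside a third one, by an open path, or by a closed path, at a given level. This includes connections to a side of a rectangle. We measure the rectangles in units of $R$.

\begin{theorem}\label{limit}
Let $R\to\infty$, with the lattice rotated and translated arbitrarily. Consider finitely many levels of the form $1/2+(\lambda+o(1))R^{-3/4}$.
\begin{enumerate}[(a)]
\item The rescaled configurations converge jointly in law in the quad-crossing space. The limit is invariant under translations and rotations.
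\item If the convergence is realized a.s., the indicator of each connection event converges in probability. Its limit is the indicator that some polygonal quad inside the third rectangle, with its two ends inside the first two, is crossed by the right colour.
\item For any square grid, the limit is a.s.\ determined by the crossings of quads contained in the open squares of the grid.
\end{enumerate}
\end{theorem}
Part (a) is in \cite[Theorem 1.5 and Section 10]{GPS18}, with the normalization of \cite[Theorem 1.3]{DGLZ}. For (b) see \cite[Lemma 2.9]{GPS13}, \cite[Lemma 2.5]{GPSb} and \cite[Lemma 3.4]{Yao}. Part (c) is the factorization theorem of Schramm and Smirnov \cite{SS}, which covers near-critical percolation and is applied at each level.

\begin{lemma}\label{coupling}
Fix $\eta,q>0$ and finitely many connection events, at levels as above, all at least $p_0$. For large $R$, the labels $U,U'$ on two copies of the lattice can be coupled so that:
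\begin{enumerate}[(a)]
\item the pairs $(U,U')$ in different $\eta R$-cells are independent;
\item each translate by $\eta R\Z^2$ of one of the events has the same outcome in both lattices with probability at least $1-q$, even if the two versions are shifted by $O(1)$;
\item given $U$ and $U'\vee p_0$, the labels $U'_v\le p_0$ are i.i.d.\ uniform on $[0,p_0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem \ref{limit}, up to probability $q/3$ each event is a function of finitely many crossings of quads interior to cells. The function is the same for both lattices. By translation invariance, one finite list of quads and levels per cell serves for all translates. The two laws of the outcomes of this list have the same limit. Couple the outcomes maximally, independently in each cell, and then sample $U$ and $U'$ independently given their outcomes.
\end{proof}

\subsection{Two general estimates}
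An \textbf{animal} is a subset of $\Z^2$ that contains $0$ and is connected when diagonal steps are allowed.

\begin{lemma}\label{animal}
Let $(X_z)_{z\in\Z^2}$ be nonnegative and $k$-dependent, with $\|X_z\|_3\le x$. Let $W_m$ be the maximum of $\sum_{z\in A}X_z$ over animals with $|A|\le m$. Then $\E W_m\le Ck^2xm$, and a.s.\ $\limsup W_m/m\le Ck^2x$.
\end{lemma}
\begin{proof}
For i.i.d.\ variables, Martin \cite{Mar} proved both bounds with $k^2x$ replaced by $\int_0^\infty\Prob[X>t]^{1/2}dt$. Split $\Z^2$ into $(k+1)^2$ independent classes, and dominate each by i.i.d.\ variables with tail $\min\{1,(x/t)^3\}$.
\end{proof}

\begin{lemma}\label{nbu}
Let $\tau$ be the passage time between two connected vertices of a fixed finite graph with independent weights in $[0,\theta]$. Then $\|\tau\|_m\le C_m(\E\tau+\theta)$ for all $m$.
\end{lemma}
\begin{proof}
Reveal the sites reached by time $t$, and their neighbours, which are reached by time $t+\theta$. If $\tau>t+t'+\theta$, every path from the revealed set to the target costs more than $t'$ in the unrevealed part. This has conditional probability at most $\Prob[\tau>t']$. Hence $\Prob[\tau>j(2\E\tau+\theta)]\le2^{-j}$ for all $j$.
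\end{proof}

\section{Gates and pivotal sites}\label{gates}
Fix a level $p$. A \textbf{gate} has a size $s$, larger than a suitable constant, and a position $x\in s\Z^2$. We describe it in units of $s$, with the origin at the site closest to $x$.
\begin{itemize}
\item The gate is \textbf{present} if there are an open horizontal crossing of $[-6,6]\times[-1,1]$ and closed horizontal crossings of $[-6,6]\times[1,2]$ and $[-6,6]\times[-2,-1]$.
\item Its \textbf{core} is $[-3,3]^2$. A \textbf{cut site} is an open site that is the only open site on some vertical crossing of the core.
\item A path \textbf{traverses} the gate if it contains a horizontal crossing of $[-4,4]\times[-2,2]$.
\end{itemize}
Every open horizontal crossing of the core visits all cut sites. In particular, so does an open path that traverses the gate.

A \textbf{decoration} is any event depending on the labels in $[-5,5]^2$, and possibly on further independent variables attached to these sites. The gate is \textbf{decorated} if it is present and the decoration occurs. Its three crossings stick out of $[-5,5]^2$, so they can be glued to other paths whatever the decoration is.

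For $s\le K\xi(p)$ we have
\begin{equation}\label{neck}
\Prob\big[\text{the gate is present and has a cut site with label in }(p-s^{-3/4},p]\big]\ge c.
\end{equation}
Indeed, count such sites in $[-1/2,1/2]^2$. By gluing, the first moment is of order $s^2s^{-5/4}s^{-3/4}=1$. The second moment is bounded, as in Lemma \ref{rare}(a). The same statement holds with the colours exchanged and labels in $(p,p+s^{-3/4}]$.

\subsection{Inserting gates near a pivotal site}
For a site $v$ and a power $r$ of $2$, define two events.
\begin{itemize}
\item $\mathcal O_r$: every open crossing of $A(v;r,2r)$ traverses a decorated gate of size $r/128$ positioned in this annulus.
\item $\mathcal O'_r$: $A(v;r,2r)$ contains a circuit around $v$ with at most three closed sites, whose labels are at most $p+(r/128)^{-3/4}$.
\end{itemize}

\begin{lemma}\label{insert}
Let $R\le K\xi(p)$, and let $r$ range over $k$ consecutive large powers of $2$ below $R$. Suppose that each gate of size $r/128$ is decorated with probability at least $c_0$. Given $\mathcal A_4$ from $v$ to distance $R$, the probability that no $\mathcal O_r$ occurs tends to $0$ as $k\to\infty$, at a rate depending only on $c_0$ and $K$. The same holds for $\mathcal A_5$ and $\mathcal O_r'$.
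\end{lemma}
\begin{proof}
Both events can be realized together with the arms, by gluing. For $\mathcal O_r$, put decorated gates near $v\pm3r/2$. Join their upper closed crossings by a closed arc passing above $v$, and their lower ones by a closed arc passing below $v$. Any open crossing of the annulus must then traverse one of the gates. Lead the two open arms through the gates. For $\mathcal O_r'$, use three radially oriented gates as in \eqref{neck}, with the colours exchanged. Join their open crossings by three open arcs, and lead the three closed arms through the gates.

Let $\alpha(r,r')$ be the probability of the arm event under consideration. Choose $k'\ge ck$ radii $r_1<r_2<\cdots$ in the range, with ratios $64$, and consider only the events with $r=2r_j$. Let $\beta_j$ be the probability that the arms reach $\partial\Lambda_{r_j}(v)$ and that none of the events with index less than $j$ occurs. These events depend only on $\Lambda_{r_j/2}(v)$. By separation and gluing, the probability that the arms reach distance $R$ and that $j$ is the first successful index is at least
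\[
c(\tau)\big(\beta_j-C\tau\alpha(1,r_j)\big)\alpha(r_j,R).
\]
For different $j$ these are disjoint subevents of an event of probability $\alpha(1,R)$. Hence some $j$ satisfies $\beta_j\le(C\tau+C(\tau)/k')\alpha(1,r_j)$. The probability of the arms with no success is at most $\beta_j\alpha(r_j,R)\le C(\tau+C(\tau)/k')\alpha(1,R)$. Let $k\to\infty$ and then $\tau\to0$.
\end{proof}

\subsection{Every open path traverses a decorated gate}
\begin{lemma}\label{forcing}
For all $c_0,q>0$ there is $K$ with the following property. Let $K^2\le\rho\le\xi(p)$, and suppose that each gate with size in $[\rho/K,\rho]$ is decorated with probability at least $c_0$. Then, with probability at least $1-q$, every open crossing of $A(x;\rho,2\rho)$ traverses a decorated gate with size in $[\rho/K,\rho/100]$ positioned in this annulus.
\end{lemma}
When this event occurs we call $x$ \textbf{forcing} at scale $\rho$.
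\begin{proof}
Put $p^-=p-\lambda\rho^{-3/4}$. For large $\lambda=\lambda(q)$, with probability at least $1-q/3$ the annulus $A(x;5\rho/4,7\rho/4)$ contains a circuit that is closed at level $p^-$. Choose a minimal set $X$ of sites of this circuit, open at level $p$, that meets every open crossing of $A(x;\rho,2\rho)$. The labels of these sites lie in $(p^-,p]$.

By minimality, each $v\in X$ has four alternating arms to distance $\rho/8$ once $X$ is closed. By Lemma \ref{rare}(a) there is $\delta=\delta(q)$ such that, outside probability $q/3$, the sites of $X$ are more than $\delta\rho$ apart. Each of them then has four alternating arms to distance $\delta\rho$ at level $p$.

Consider the sites of the annulus that have a label in $(p^-,p]$, such arms, and no event $\mathcal O_r$ with $128\rho/K\le r\le\delta\rho/4$. By Lemma \ref{insert}, their expected number is at most
\[
C\rho^2\cdot\lambda\rho^{-3/4}\cdot(\delta\rho)^{-5/4}\cdot o_{K\to\infty}(1),
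\]
which is less than $q/3$ for large $K$. An open crossing visits some $v\in X$, so it crosses all the annuli $A(v;r,2r)$.
\end{proof}

\subsection{Joining nearby clusters}
The next lemma says that two large clusters which come close are joined by a single site with a near-critical label.

\begin{lemma}\label{join}
Let $|p-1/2|\le KR^{-3/4}$ and $\delta,q\in(0,1)$. There are $K',\delta'>0$ such that, for large $R$ and $p'=p+K'R^{-3/4}$, the following holds with probability at least $1-q$. Let $z\in\Lambda_{10R}(0)$, and let $x,y\in\Lambda_{\delta'R}(z)$ be open sites whose open clusters in $\Lambda_{\delta R}(z)$ reach its boundary. Then:
\begin{enumerate}[(a)]
\item $x$ and $y$ are joined in $\Lambda_{\delta R}(z)$ by a path with at most one closed site, whose label is at most $p'$;
\item if $p''\le p'$ and $x,y$ are joined in $\Lambda_{\delta'R}(z)$ at level $p''$, this label can be taken at most $p''$.
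\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the two clusters $\mathcal C_1,\mathcal C_2$ are distinct.

(a) Among the closed paths that cross $\Lambda_{\delta R}(z)$ and separate the clusters, let $\beta_i$ be the one closest to $\mathcal C_i$. All its sites are adjacent to $\mathcal C_i$, and it meets $\Lambda_{2\delta'R}(z)$. The two paths visit their common sites in the same order, and each common site has four alternating arms.

If $\beta_1,\beta_2$ had no common site in $\Lambda_{\delta R/4}(z)$, there would be four closed and two open arms. Lemma \ref{rare}(c) excludes this for small $\delta'$. By Lemma \ref{rare}(b), for a small $\eta=\eta(K,\delta,q)$ some annulus around $z$ of width $\eta R$, between radii $\delta R/4$ and $\delta R/2$, contains no common site.

Start from a common site in $\Lambda_{\delta R/4}(z)$ and follow both paths forward. Let $v$ be the last common site before the first one beyond this annulus, or before the paths end. From $v$ there are two disjoint closed arms going forward, a closed arm going backward, and an open arm in each cluster. So $\mathcal A_5$ holds from $v$ to distance $\eta R$.

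The expected number of sites with this five-arm event is $O(\eta^{-2})$. By Lemma \ref{insert}, for large $K'$ the probability is at least $1-q/4$ that each of them has a circuit around it, within distance $\eta R$, with at most three closed sites, all with labels at most $p'$. The circuit around $v$ meets both clusters. Any two of its open sites are joined along it through at most one closed site. This proves (a), with $K'$ independent of $\delta'$.

(b) Take a minimal set of closed sites in $\Lambda_{\delta'R}(z)$, with labels at most $p''$, whose opening joins $\mathcal C_1$ to $\mathcal C_2$. Each of its sites has mixed four arms to distance $\delta R/2$, for the levels $p,p'$. For small $\delta'$, Lemma \ref{rare}(a) shows that the set has only one site.
\end{proof}

\section{FPP inside near-critical clusters}\label{inside}
Fix a level $p$, and let $\theta$ be an upper bound for the weights of open sites. Write $T_D(x,y)$ for the least passage time of an \emph{open} path from $x$ to $y$ in $D$. Write $\overline T_D(x,y)$ for its conditional expectation given the set of open sites. The same notation applies to passage times between sets. Define
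\[
Y(x,s)=\max\sum_i\overline T_{\Lambda_{20s}(x)}(\pi_i^-,\pi_i^+),\qquad b_s=b_s(p)=\sup_x\|Y(x,s)\|_{24}.
\]
Here $\pi^\pm$ are the endpoints of $\pi$. The maximum is over families of disjoint open paths $\pi_i$ in $\Lambda_{5s}(x)$, all but at most one of which have diameter at least $s$. If $\bar t$ is the mean weight of an open site and $p\ge1/4$, then $c\bar t\le b_s\le Cs^2\bar t$.

For a gate of size $s$ centred at $x$, put $D_1=\Lambda_{s/4}(x-2s)$ and $D_2=\Lambda_{s/4}(x+2s)$. If the gate is present and has cut sites in both $D_1$ and $D_2$, let
\[
Z_0(s)=\min\{T_{\Lambda_{4s}(x)}(z_1,z_2):z_1,z_2\text{ cut sites},\ \Re(z_1-x)\le-s,\ \Re(z_2-x)\ge s\}.
\]
Otherwise let $Z_0(s)=0$.

\subsection{The typical cost at a given scale}
\begin{proposition}\label{apriori}
Let $p\in[1/4,3/4]$. For $s\le S\le\xi(p)$,
\begin{equation}\label{growth}
c(S/s)^{3/4}b_s\le b_S\le C(S/s)^2b_s.
\end{equation}
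The upper bound holds for all $s\le S$. For $C\le s\le\xi(p)$, and for any cut sites $z_1,z_2$ of a present gate that are chosen as functions of the open set,
\begin{equation}\label{Zbounds}
\E Z_0(s)\ge cb_s,\qquad\|T_{\Lambda_{4s}}(z_1,z_2)\|_2\le C(b_s+\theta).
\end{equation}
In the second bound the variable is set to $0$ when no sites are chosen.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Upper bounds.} Let $s\le S/2$. Cut each path of diameter at least $s$ into disjoint consecutive subpaths with diameters in $[s,4s]$. Assign each subpath to the $s$-cell of its first site. The triangle inequality gives
\begin{equation}\label{subadd}
Y(x,S)\le\sum_yY(y,s),
\end{equation}
where the sum has at most $C(S/s)^2$ terms and they have a bounded range of dependence. This proves the upper bound in \eqref{growth}.

Two cut sites of a gate of size $S$ are joined by an open path in the core. Cutting it at scale $S/32$ bounds $\overline T_{\Lambda_{4S}}(z_1,z_2)$ by boundedly many variables $Y(y,S/32)$. Hence
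\begin{equation}\label{Zupper}
\E Z_0(S)\le Cb_{S/32}.
\end{equation}
Together with Lemma \ref{nbu} and \eqref{growth}, the same bound gives the second inequality in \eqref{Zbounds}.

\textbf{Step 2.} \emph{An expensive path.} Call $s$ \textbf{regular} if $b_r\le(r/s)^{1/2}b_s$ for all dyadic $r\le s$. Let $s\le\xi(p)$ be regular and larger than a constant. We may assume $b_s>0$. By \eqref{subadd} and Rosenthal's inequality, with $r=s/K$,
\[
b_s\le CK^2\sup_x\E Y(x,r)+CK^{1/12}b_r.
\]
By regularity, the last term is at most $b_s/2$ for a large absolute constant $K$. So some $x$ has $\E Y(x,r)\ge cb_s$, while $\|Y(x,r)\|_{24}\le b_s$. Put $D=\Lambda_{20r}(x)$. The Paley--Zygmund inequality and the tail bound for $N(x,r)$ give a constant $c_*>0$ such that
\begin{equation}\label{exppath}
\Prob\big[\text{some open path }\pi\subset\Lambda_{5r}(x)\text{ has }\overline T_D(\pi^-,\pi^+)\ge c_*b_s\big]\ge c_*.
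\end{equation}

\textbf{Step 3.} \emph{An expensive quad.} Let $\delta$ be a small power of $2$ and $\eta=\delta^{20}$. With probability tending to $1$ as $\delta\to0$, the following hold throughout $\Lambda_{6r}(x)$.
\begin{itemize}
\item $Y(y,32\delta r)\le\delta^{1/4}b_s$ for all $32\delta r$-cells $y$. By regularity this fails with probability $O(\delta^{-2}\delta^6)$.
\item $N(y,\eta r)\le C\log(1/\eta)$ for all $\eta r$-cells $y$.
\item Fewer than $\delta/(100\eta)$ of the $\eta r$-cells have four alternating arms to distance $\delta r$. Their expected number is $O(\eta^{-3/4}\delta^{-5/4})$.
\end{itemize}
Suppose that these and the event in \eqref{exppath} hold. Then $\pi$ has diameter more than $32\delta r$. On its initial and final parts of that diameter we can choose sites $x_1,x_2$, at least $3\delta r$ apart, lying in $\eta r$-cells $B_1,B_2$ without four arms.

All open arms from $B_i$ to distance $\delta r$ are connected to each other, and to $x_i$, within that distance. By Menger's theorem, they all meet a set $V_i$ of at most $C\log(1/\eta)$ sites lying on such arms. This set depends only on the open set. Every open path from $B_1$ to $B_2$ meets $V_1$ and $V_2$, so
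\[
T_D(x_1,x_2)\le T_D(B_1,B_2)+\sum_{i=1,2}\sum_{v\in V_i}T_D(x_i,v).
\]
Taking conditional expectations gives
\[
\overline T_D(\pi^-,\pi^+)\le\overline T_D(B_1,B_2)+C\delta^{1/4}\log(1/\eta)\,b_s.
\]
Fix $\delta$ small. There are then deterministic cells $B_1,B_2$ which, with probability at least $c$, are connected in $\Lambda_{6r}(x)$ and satisfy $\overline T_D(B_1,B_2)\ge c_*b_s/2$.

By Theorem \ref{limit}(b) and compactness in the level, when $s$ is large the connection is realized, outside arbitrarily small probability, by a crossing of one of finitely many polygonal quads. So there is a quad $Q$ from a fixed finite list, scaled by $r$, with its ends inside $B_1$ and $B_2$, such that
\begin{equation}\label{expquad}
\Prob\big[Q\text{ is crossed and }\overline T_D(B_1,B_2)\ge c_*b_s/2\big]\ge c.
\end{equation}

\textbf{Step 4.} \emph{Expensive quads in series.} Split $Q$ into two thin end slices, inside $B_1$ and $B_2$, and a middle part $Q_0$. Add thin collars outside $Q_0$ along its two long sides. Let $Q_1$ be the union of $Q_0$ and the collars. Then \eqref{expquad} still holds with $D$ replaced by $Q_1$.

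Condition on the configuration in $Q_0$. The first event in \eqref{expquad} is increasing in the open sites of the end slices. The second is decreasing in the open sites of the collars. So we can glue in closed paths along both collars, a closed arm from each of them, and an open arm from each end of $Q$. We call the result a \textbf{chamber}. It lies in a box of size $Cs$, has probability at least $c$, and has four well-separated alternating arms. An open path passing through it, between the two closed arms, pays at least $T_{Q_1}(B_1,B_2)$, whose conditional mean is at least $cb_s$. If $s$ is bounded, a gate of bounded size with a cut site serves as a chamber, since $b_s\le C\bar t$.

Now let $Cs\le S\le32\xi(p)$, and consider a gate of size $S$ centred at $0$. Place $c(S/s)^2$ disjoint lattice translates $B$ of the box in $\Lambda_{S/10}(0)$. Let $\mathcal F_B$ be the event that:
\begin{itemize}
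\item the gate is present and has cut sites in $D_1$ and $D_2$;
\item $B$ contains a chamber whose closed arms reach the top and the bottom of $\Lambda_{4S}(0)$ within $|\Re z|\le S/2$.
\end{itemize}
To realize it, lead the chamber's open arms through two gates of size $S/128$ as in \eqref{neck}, placed in $D_1$ and $D_2$. Prolong the closed crossings of these two gates to the top and the bottom. Gluing gives $\Prob[\mathcal F_B]\ge c(s/S)^{5/4}$.

Any open path in the definition of $Z_0(S)$ passes through the chambers of all boxes $B$ for which $\mathcal F_B$ holds. The events $\mathcal F_B$ depend only on the open set. Summing over $B$,
\begin{equation}\label{series}
\E Z_0(S)\ge c(S/s)^{3/4}b_s\qquad\text{for regular $s$ and }Cs\le S\le32\xi(p).
\end{equation}

\textbf{Step 5.} \emph{Conclusion.} By \eqref{Zupper} and \eqref{series}, $b_S\ge c(S/s)^{3/4}b_s$ whenever $s$ is regular and $Cs\le S\le\xi(p)$. In particular $b_{K_0s}>K_0^{1/2}b_s$ for a large constant $K_0$, provided $K_0s\le\xi(p)$. So there is another regular scale in $(s,K_0s]$.

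The scale $1$ is regular. Hence every scale up to $\xi(p)$ has a regular scale below it and within a factor $K_0$. Apply the last two lower bounds with a regular scale just below $\min\{s,S/C\}$, and use the upper bound in \eqref{growth}. This gives the lower bounds in \eqref{growth} and \eqref{Zbounds}. For bounded $S$, \eqref{growth} is immediate.
\end{proof}

\subsection{The number of cells visited by a path}
For a path $\gamma$, let $m_\rho$ be the number of $\rho$-cells it visits and $h_p$ the number of its closed sites.

\begin{lemma}\label{cells}
There is a constant $M_0$ such that a.s.\ the following hold for all paths $\gamma$ from $0$ of sufficiently large diameter.
\begin{enumerate}[(a)]
\item If $p<1/2$ and $\xi(p)/2\le\rho\le\xi(p)$, then $m_\rho\le Ch_p$.
\item If $p\in[1/4,3/4]$, $\rho\le\xi(p)$ and $b_\rho\ge M_0\theta>0$, then $m_\rho\le C(h_p+T(\gamma)/b_\rho)$.
\end{enumerate}
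\end{lemma}
\begin{proof}
(a) For a large constant $K$, the annulus $A(x;K\rho,2K\rho)$ contains a closed circuit with probability $1-Ce^{-cK}$. By Lemma \ref{animal}, this holds for at least half of the visited cells $x$. The path crosses these annuli, and they have bounded overlap.

(b) If $b_s\ge\theta$, then \eqref{Zbounds} gives $\Prob[Z_0(s)\ge cb_s]\ge c$. Decorate a gate by the event that it has two cut sites with $T_{\Lambda_{4s}}(z_1,z_2)\ge cb_s$. Apply Lemma \ref{forcing} with a small absolute $q$, which fixes $K$. If $M_0$ is large, then $\rho\ge K^2$, and $b_s\ge cK^{-2}b_\rho\ge\theta$ for all $s\in[\rho/K,\rho]$. By Lemma \ref{animal}, at least half of the visited cells are forcing. In the annulus around each of these, $\gamma$ contains a closed site or pays at least $cb_\rho$.
\end{proof}

\subsection{Circuits above the correlation length}
\begin{lemma}\label{circuits}
Let $1/2<p\le3/4$ and $R\le\xi(p)\le2R$. For each $R$-cell $x$ there is an open circuit $\Gamma_x$ surrounding $\Lambda_{100R}(x)$, whose diameter divided by $R$ has an exponential tail, such that $\E T(\Gamma_x)\le Cb_R$. If $b_R+\theta\le a$, then for all $\lambda\ge1$ and $m$,
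\begin{equation}\label{circtail}
\E\max_A\sum_{x\in A}(T(\Gamma_x)-\lambda a)_+\le Cam/\lambda,
\end{equation}
where $A$ runs over animals of at most $m$ cells. Moreover,
\begin{equation}\label{muupper}
\mu_F(u)\le Cb_R/R\qquad\text{for }|u|=1.
\end{equation}
\end{lemma}
\begin{proof}
Let $r_0$ be the first dyadic $r\ge256$ for which $A(x;rR,2rR)$ contains an open circuit. Then $\Prob[r_0=r]\le Ce^{-cr}$. Choose such a circuit as a function of the open set, and cut it into subpaths with diameters in $[R,4R]$. Replace each subpath by the best open path with the same ends in the corresponding box $\Lambda_{20R}(y)$. The resulting closed walk has the same winding number around $\Lambda_{100R}(x)$, so it contains a circuit $\Gamma_x$ surrounding this box.

On $\{r_0=r\}$, the conditional mean of $T(\Gamma_x)$ is at most a sum of $Cr^2$ variables $Y(y,R)$. The Cauchy--Schwarz inequality gives $\E T(\Gamma_x)\le Cb_R$.

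The variables $X_{x,r}=T(\Gamma_x)\one_{r_0=r}$ are $Cr$-dependent. By Lemma \ref{nbu} and H\"older's inequality, $\|X_{x,r}\|_6\le Ce^{-cr}a$. Hence $\|(X_{x,r}-\lambda a)_+\|_3\le Ce^{-cr}a/\lambda$. Apply Lemma \ref{animal} and sum over $r$ to get \eqref{circtail}.

Finally, take the circuits around the cells met by the segment from $0$ to $nu$. With probability tending to $1$, their union contains a path between sites within $O(R\log n)$ of $0$ and $nu$. Since the weights are bounded, \eqref{muupper} follows.
\end{proof}

As a consequence, for all large $s$ and $|u|=1$,
\begin{equation}\label{crude}
\mu_F(u)\le Cs\,g(1/2-s^{-3/4})+Cs^{-3/4}g(1/2+s^{-3/4}).
\end{equation}
To see this, put $p^\pm=1/2\pm s^{-3/4}$ and work at level $p^+$. If a gate of size $s$ is present, take a minimal set $X$ of sites with labels in $(p^-,p^+]$ whose opening at level $p^-$ creates a horizontal crossing of the core. Each $v\in X$ has mixed four arms up to its distance $d(v)$ from the boundary of the core. Therefore
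\[
\E|X|\le Cs^{-3/4}\sum_v(1+d(v))^{-5/4}\le Cs^{1/4}.
\]
So $cb_s\le\E Z_0(s)\le Cs^2g(p^-)+Cs^{1/4}g(p^+)$, and \eqref{muupper} gives \eqref{crude}.

\section{Comparison of time constants}\label{compare}
Both theorems follow from the next statement.

\begin{proposition}\label{key}
Let $g_j$ be bounded quantile functions satisfying \eqref{basic}, and \eqref{near} with $\delta=\delta_j\to0$. Let $\hat g_j$ be bounded quantile functions with $\hat g_j\le g_j$ on $[0,1/2+\delta_0]$, for a fixed $\delta_0>0$. Write $\mu_j,\hat\mu_j$ for their time constants. For any unit vectors $u_j,u_j'$,
\[
\limsup_{j\to\infty}\hat\mu_j(u'_j)/\mu_j(u_j)\le1.
\]
\end{proposition}

We drop the index $j$ and pass to subsequences freely. Choose a rotated copy $\Lat$ of $\T$ and a unit vector $e$ that corresponds to the direction $u$ in $\Lat$, and to the direction $u'$ in the complex conjugate lattice $\Lat'$. Primes will refer to $\Lat'$. Both lattices carry the weights given by $g$, and by symmetry they have the same numbers $b_s(p)$.

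Let $\mu=\mu(u)$, let $\gamma$ be a geodesic in $\Lat$ from $0$ to $ne$, and put $T=T(\gamma)$. We first fix $\epsilon\in(0,1)$, then take $j$ large, and finally let $n\to\infty$. Bounds on $\gamma$ are meant to hold with probability tending to $1$ in this last limit. For instance, $T\le2\mu n$.

\subsection{Choice of scales}\label{scales}
\textbf{The correlation length.} Let $M_1$ be a large absolute constant. Let $R$ be the largest power of $2$ with $\mu R\le M_1g(1/2+R^{-3/4})$, and put $a=\mu R/M_1$.

We have $R\to\infty$. Indeed, given $r$, apply \eqref{crude} with a fixed $s$ much larger than $r$. By \eqref{near} we get $\mu r\le g(1/2+r^{-3/4})$ for large $j$.

Let $p_*$ be the point of $[1/2+(2R)^{-3/4},1/2+R^{-3/4}]$ closest to $F(a)$. Then $R\le\xi(p_*)\le2R$. By the definition of $R$, at level $p_*$ the open sites have weight at most $2a$ and the closed sites have weight at least $a$. By \eqref{muupper}, we can fix $M_1$ so that $b_R(p_*)\ge2M_0a$.

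For any $s\le R$ with $b_s(p_*)\ge2M_0a$, Lemma \ref{cells}(b) gives $cn/s\le m_s\le CT/a\le Cn/R$. So the smallest such $s$ is at least $cR$. Using \eqref{growth}, we conclude that
\begin{equation}\label{top}
m_R\le Cn/R,\qquad b_R(p_*)\le Ca.
\end{equation}

\textbf{Constants.} We choose the following in order. They depend only on $\epsilon$.
\begin{itemize}
\item $\lambda=\epsilon^{-1/3}$ and $q=(\epsilon/\lambda)^6$.
\item $K$ is given by Lemma \ref{forcing} for $q$ and $c_0=c_1\epsilon^2$, with $c_1$ the absolute constant of Lemma \ref{good} below.
\item An integer $k$ and a power $K_1$ of $2$ satisfy $\lambda K^2(k^{-1}+K_1^{-3/4})\le\epsilon^2$.
\item $M=CM_0(KK_1^k)^2$ with $C$ large, and $J\ge\lambda M/\epsilon$ is an integer.
\end{itemize}

\textbf{Light and heavy sites.} Summing $\theta\,\#\{v\in\gamma:t(v)>\theta\}$ over $\theta=2^{-i}a$, $J\le i<2J$, gives at most $2T$. Hence for one of these values $\theta$, and infinitely many $n$, the number $h$ of sites of $\gamma$ with $t(v)>\theta$ satisfies $\theta\E h\le2\E T/J$. We keep only these $n$. The error term $\Delta=M\theta(h+n/R)$ then satisfies
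\begin{equation}\label{Delta}
\lambda\E\Delta\le C\epsilon\mu n.
\end{equation}
Call a site \textbf{light} if its weight is at most $\theta$, and \textbf{heavy} otherwise. The light sites are the open sites at level $p_0=F(\theta)\le p_*$. From now on, gates, $\overline T$, $Y$, $N$ and $b_s$ refer to this level.

Let $\ell$ be the largest power of $2$ not exceeding $\min\{\xi(p_0),R\}$. If $\ell<R$, then $p_0<1/2$, and Lemma \ref{cells}(a) gives $cn/\ell\le m_\ell\le Ch\le CT/\theta$. So in all cases $\ell\ge c(\epsilon)R$ and $m_\ell\le C(h+n/R)$. We distinguish two cases.
\begin{itemize}
\item \emph{Case A: $b_s<M\theta$ for all $s\le\ell$.} We use the single scale $\rho_1=\ell$.
\item \emph{Case B: otherwise.} Let $\rho_1$ be the smallest scale with $b_{\rho_1}\ge M\theta$, and let $\rho_i=K_1^{1-i}\rho_1$ for $i\le k$. By \eqref{growth}, $b_s\ge M_0\theta$ for all $s\in[\rho_k/K,\rho_1]$. Lemma \ref{cells}(b) gives $cn/\rho_1\le CT/\theta$, so $\rho_1\ge c(\epsilon)R$.
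\end{itemize}
For each scale $\rho=\rho_i$ we have $b_\rho\le CM\theta$, and
\begin{equation}\label{bm}
b_\rho m_\rho\le C\Delta\quad\text{in Case A},\qquad b_\rho m_\rho\le C(T+\Delta)\quad\text{in Case B}.
\end{equation}

All these scales are comparable to $R$, and $p_0=1/2+O(R^{-3/4})$, with constants depending on $\epsilon$. Along a subsequence, the case and the ratios of the scales are fixed, and every rescaled level used below converges.

The next subsections involve finitely many connection events and their translates. We couple $U$ and $U'$ by Lemma \ref{coupling} for all of them. The cells of the coupling are taken smaller than every other scale, and the failure probability as small as needed. In each cell, $U'$ is a function of $U$ and an independent variable, so decorations may depend on both lattices.

\subsection{Good gates}
Assume Case B, and fix a small $\eta>0$. Decorate a gate of size $s$ in $\Lat$ by the following event. There are cut sites $z_1,z_2$ of this gate, and cut sites $z_1',z_2'$ of the gate with the same size and position in $\Lat'$, such that
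\begin{equation}\label{gooddef}
|z_i-z_i'|\le\eta R,\qquad T_{\Lambda_{4s}}(z_1,z_2)\ge c_1\epsilon b_s,\qquad\overline T'_{\Lambda_{4s}}(z_1',z_2')\le(1+\epsilon)T_{\Lambda_{4s}}(z_1,z_2).
\end{equation}
We call such a decorated gate \textbf{good}.

\begin{lemma}\label{good}
There is an absolute constant $c_1>0$ such that, for every fixed $\eta$ and a suitable coupling, each gate with size in $[\rho_k/K,\rho_1]$ is good with probability at least $c_1\epsilon^2$, for large $j$.
\end{lemma}
\begin{proof}
Tile $D_1$ and $D_2$ by squares of side $\eta_1R$, with $\eta_1$ much smaller than $\eta$. Call a square \emph{blocking} if its concentric double is joined by closed paths to the top and the bottom of the core. A square containing a cut site is blocking.

Conversely, suppose the gate is present and a blocking square has no cut site within distance $\eta R/3$. By Menger's theorem there are two open horizontal crossings of the core sharing only cut sites. Both pass through the doubled square. With the two closed paths, they give six arms. By Lemma \ref{rare}(c), this has arbitrarily small probability when $\eta_1$ is small.

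Fix an ordering of the squares. Suppose the gate is present, and that each $D_i$ has a first blocking square with a cut site within distance $\eta R/3$. Let $z_i$ be the cut site nearest to that square, and put $Z=T_{\Lambda_{4s}}(z_1,z_2)$. Otherwise put $Z=0$. Outside the six-arm event, $Z\ge Z_0(s)$. Since $b_s\ge\theta$, \eqref{Zbounds} gives $\E Z\ge cb_s$ and $\|Z\|_2\le Cb_s$.

Define $Z'$ in $\Lat'$ with the same ordering. Let $\overline Z'$ be its conditional mean given the light set of $\Lat'$. Gates are centred at sites, so the laws of $Z$ and $Z'$ do not depend on the position. Complex conjugation exchanges the two lattices and replaces the ordering by its mirror image. Therefore, for one of these two orderings,
\[
\E\overline Z'=\E Z'\le\E Z.
\]
We use that ordering.

Let $\mathcal M$ be the event that the two lattices agree on the presence of the gate and on the blocking squares, and that the six-arm event occurs in neither. We can make $\Prob[\mathcal M^c]$ as small as we like. Then
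\[
\E\big[Z;\ \mathcal M,\ \overline Z'\le(1+\epsilon)Z\big]\ge\E Z-\E[Z;\mathcal M^c]-\frac{\E\overline Z'}{1+\epsilon}\ge c\epsilon b_s.
\]
By the second moment bound, with probability at least $c\epsilon^2$ the event on the left holds with $Z\ge c\epsilon b_s$. This implies \eqref{gooddef}.
\end{proof}

\subsection{Following the geodesic in the second lattice}
A walk \textbf{follows} a path within distance $d$ if the two can be run through simultaneously, without going back, while staying within distance $d$ of each other. A \textbf{segment} is a maximal light subpath of $\gamma$.

\begin{lemma}\label{shadow}
Fix $\delta_1\in(0,1/10)$. For a suitable coupling and large $j$, one can mark at most $\epsilon^2n/R$ of the $R$-cells visited by $\gamma$, including those of its endpoints, so that the following holds. At distance more than $R$ from the marked cells, $\gamma$ consists alternately of segments and of \textbf{runs}. Runs have diameter at most $\delta_1R$, and begin and end with heavy sites. Moreover:
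\begin{enumerate}[(a)]
\item each of these segments is followed within distance $\delta_1R$ by a light walk in $\Lat'$;
\item at each run, the two adjacent walks either share an endpoint or end next to a common site. This site has label $1/2+O(R^{-3/4})$, and weight at most $1+\epsilon$ times the largest weight in the run.
\end{enumerate}
The construction depends only on $U$ and $U'\vee p_0$.
\end{lemma}
\begin{proof}
\emph{Parameters.} Let $H$ and $I$ be large integers and $q'$ small, depending on $\epsilon$. For $l=1,\dots,I$ in turn, apply Lemma \ref{join} in $\Lat'$ at level $p_0$, with $\delta=\delta_l/10$ and failure probability $q'/I$. It gives a level $p'_l$ and a radius $\delta'_l<\delta_l/100$. Put $\delta_{l+1}=\delta_l'/(10H)$.

We use the level $p_0$ and the finitely many levels
\begin{equation}\label{levels}
F(\theta+i\epsilon\theta)\wedge p_l',\qquad1\le l\le I,\quad0\le i\le\lceil Ha/(\epsilon\theta)\rceil.
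\end{equation}
Suppose a heavy site has label at most $p'_l$ and weight $t\le Ha$. Then its label can be rounded up to one of these levels, not exceeding $p'_l$, at which all open sites have weight at most $(1+\epsilon)t$.

Take $\eta_2$ much smaller than $\delta_{I+1}$, and then $\eta_3$ much smaller than $\eta_2$. Call an $\eta_3R$-cell \emph{tame} if in $\Lat'$ it has no mixed four arms to distance $\eta_2R$, for the levels $p_0$ and $\max_lp'_l$. Take two arms from a tame cell that are open at the upper level. They meet, or are joined within distance $\eta_2R$ by a path whose interior sites are light.

\emph{Marking.} We mark a visited $R$-cell $x$ if one of the following fails in $\Lambda_{10R}(x)$.
\begin{enumerate}[(1)]
\item The conclusions of Lemma \ref{join} hold for all $l$, and fewer than $\eta_2/(100\eta_3)$ cells are not tame.
\item At each of our levels, any two $\eta_3R$-cells at distance at least $\eta_2R$ that are connected in $\Lat$, within distance $5\eta_2R$ of the centre of the first, are so connected in $\Lat'$.
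\item $\gamma$ has at most $H$ heavy sites, and no weight above $Ha$.
\end{enumerate}
By Lemmas \ref{rare} and \ref{coupling}, (1) and (2) fail with probability at most $3q'$. By Lemma \ref{animal} and \eqref{top}, they account for at most $C(q')^{1/3}n/R$ marks. Condition (3) accounts for at most $CT/(H\theta)$ marks.

For some $l\le I$, at most $(h+1)/I$ segments have diameter in $[\delta_{l+1}R,\delta_lR)$. Fix this $l$, and mark the cells met by these segments and the cells of the endpoints. Since $h\le T/\theta\le C(\epsilon)n/R$, the total is at most $\epsilon^2n/R$ for suitable $H,I,q'$.

Away from the marks, each segment is either short, with diameter less than $\delta_{l+1}R$, or long, with diameter at least $\delta_lR$. The runs are the parts of $\gamma$ between consecutive long segments. By (3), their diameters are at most $\delta'_lR/2$.

\emph{The walks.} By (1), any subpath of diameter $\eta_2R$ meets a tame cell. So along each stretch of $\gamma$ avoiding the marked cells we can choose successive anchors in tame cells. We take each anchor at distance at least $3\eta_2R$ from the previous one, and before $\gamma$ moves further than $4\eta_2R$ from it.

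Consider the subpath between two consecutive anchors. If it is light, (2) gives a light copy in $\Lat'$ between the same two cells. If its labels are at most $p'_l$, then (2) gives a copy at the level obtained by rounding up its largest label. By tameness, consecutive copies are joined through light sites near their common anchor. Concatenating the copies that belong to one long segment gives a light walk following it within distance $C\eta_2R$.

Now consider a run, and a site $z$ in it. The two adjacent walks end in $\Lambda_{\delta'_lR}(z)$ and reach distance $\delta_lR/10$ from $z$. If some label in the run exceeds $p'_l$, apply Lemma \ref{join}(a). It joins the two ends through at most one heavy site, whose weight is at most $g(p'_l)$, and hence at most the largest weight in the run. Otherwise the copies join the two ends in $\Lambda_{\delta'_lR}(z)$ at the rounded level of the run, and we apply Lemma \ref{join}(b). Appending the light parts of the joining path to the two walks gives (a) and (b).
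\end{proof}

We now fix the remaining small parameters. First choose a power $\sigma$ of $2$, with $\sigma R$ much smaller than all the scales of Section \ref{scales}. Then choose $\eta$ much smaller than $\sigma$, and put $\delta_1=\eta/10$. We also mark a visited cell $x$ if one of the following fails in $\Lambda_{10R}(x)$.
\begin{enumerate}
\item[(4)] $Y'(y,\sigma R)\le\min_ib_{\rho_i}$ for all $\sigma R$-cells $y$.
\item[(5)] In $\Lat$, no box of radius $2\eta R$ has six arms, not all of one colour, to distance $\sigma R/10$.
\end{enumerate}
By \eqref{growth}, (4) fails with probability at most $C(\epsilon)\sigma^{-2}\sigma^{18}$. Lemma \ref{rare}(c) controls (5). So we can arrange that the total number of marks is at most $2\epsilon^2n/R$.

\begin{lemma}\label{attach}
Suppose that a segment traverses a good gate at distance more than $2R$ from the marked cells. Let $w_i$ be the position of its walk at the moment when the segment visits $z_i$. Then $w_i$ is joined to $z_i'$ by a light walk within distance $\sigma R/2$ of $z_i$.
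\end{lemma}
\begin{proof}
Let $\pi$ be the traversing subpath. The corresponding part of the walk crosses the core in $\Lat'$, so it visits $z_i'$. At that moment $\pi$ is within distance $2\eta R$ of $z_i$.

Suppose that $\pi$ leaves $\Lambda_{\sigma R/10}(z_i)$ between that moment and its visit to $z_i$. Then this excursion and the two ends of $\pi$ give four disjoint light arms. The cut site $z_i$ gives two heavy arms. This contradicts (5). So the part of the walk between the two moments is the required connection.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\textbf{Step 1.} \emph{Decomposition of the geodesic.} At stage $i$, remove from $\gamma$ the heavy sites and the links of the earlier stages, defined below. Cut each remaining component into consecutive \textbf{pieces}. A piece that starts in the $\rho_i$-cell $x$ stops when it first leaves $\Lambda_{2\rho_i}(x)$, or when the component ends. In the first case we call it \emph{complete}. At most $N(x,\rho_i)$ complete pieces start in $x$.

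In Case A there is one stage and there are no links. In Case B, a complete piece that starts in a forcing cell traverses a good gate. Choose one such gate for each of these pieces, and call the subpath between its cut sites $z_1,z_2$ a \textbf{link} of stage $i$. By \eqref{gooddef} and \eqref{growth}, this link costs at least $c\epsilon K^{-2}b_{\rho_i}$.

All links are disjoint. So in Case B we can choose a stage $i$ whose links have total cost at most $T/k$. In Case A let $i=1$. Put $\rho=\rho_i$. Let $P$ be the number of pieces at stage $i$, and $n_r$ the number of links of stage $r$.

There are at most $h+1+\sum_{r<i}n_r$ incomplete pieces. In Case B, Lemmas \ref{forcing} and \ref{good} show that each cell is forcing with probability at least $1-q$. By Lemma \ref{animal}, at most $Cq^{1/6}m_\rho$ complete pieces start in cells that are not forcing. Hence
\[
P\le h+1+\sum_{r\le i}n_r+Cq^{1/6}m_\rho.
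\]
By the choice of $i$ and by \eqref{growth},
\[
b_\rho\sum_{r\le i}n_r\le C\epsilon^{-1}K^2\big(k^{-1}+K_1^{-3/4}\big)T\le C\epsilon T/\lambda.
\]
In Case A, Lemma \ref{animal} gives $P\le h+1+Cm_\rho$. With \eqref{bm}, we obtain in both cases
\begin{equation}\label{pieces}
\lambda b_\rho P\le C\epsilon T+C\lambda\Delta.
\end{equation}

\textbf{Step 2.} \emph{Copying the parts.} Away from the marks, $\gamma$ is a concatenation of runs, links of stages before $i$, and pieces of stage $i$ lying outside the runs. Keep those parts that are at distance more than $3R$ from the marked cells, and discard the rest of $\gamma$. We copy the kept parts in $\Lat'$ as follows.
\begin{itemize}
\item A run is replaced by the single site, if any, from Lemma \ref{shadow}(b).
\item A link is replaced by the best light path from $z_1'$ to $z_2'$ in the box $\Lambda_{4s}$ of its gate.
\item For a piece, take the corresponding part of the walk. At an end adjacent to a link, extend it to the cut site $z_1'$ or $z_2'$ by Lemma \ref{attach}. This gives a light walk within distance $\sigma R$ of the piece. Let $s\ge\sigma R$ be the least power of $2$ such that the piece has diameter less than $2s$, and let $y$ be the $s$-cell of its first site. The walk lies in $\Lambda_{5s}(y)$. Replace it by the best light path in $\Lambda_{20s}(y)$ with the same ends.
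\end{itemize}
The copies of consecutive parts fit together. Their endpoints and the boxes used depend only on $\mathcal G=\sigma(U,U'\vee p_0)$. By Lemma \ref{coupling}(c), conditional expectations of their costs given $\mathcal G$ are given by $\overline T'$.

By Lemma \ref{shadow}(b) and \eqref{gooddef}, the copies of runs and links have total conditional mean cost at most $(1+\epsilon)T$. The copy of a piece has conditional mean cost at most $Y'(y,s)$. If $s=\sigma R$, this is at most $b_\rho$ by (4). If $s>\sigma R$, the piece has diameter at least $s$, so at most $N(y,s)$ pieces share the pair $(y,s)$. The pieces therefore contribute at most $\lambda b_\rho P+\sum_x\Xi(x)$, where $x$ runs over the visited $\rho$-cells and
\[
\Xi(x)=\sum_{\sigma R<s\le4\rho}\ \sum_{y\in s\Z^2\cap\Lambda_{5\rho}(x)}N(y,s)\,Y'(y,s)\,\one\{Y'(y,s)>\lambda b_\rho\}.
\]
By H\"older's inequality and \eqref{growth},
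\[
\|\Xi(x)\|_3\le C\sum_{s\le4\rho}(\rho/s)^2\frac{b_s^4}{(\lambda b_\rho)^3}\le C\lambda^{-3}b_\rho=C\epsilon b_\rho.
\]
(If $b_\rho=0$, then $\Xi=0$.) The variables $\Xi(x)$ have a bounded range of dependence, so Lemma \ref{animal} gives $\sum_x\Xi(x)\le C\epsilon b_\rho m_\rho$. Together with \eqref{bm} and \eqref{pieces}, this shows that the copies have total conditional mean cost at most
\begin{equation}\label{copycost}
(1+C\epsilon)T+C\lambda\Delta.
\end{equation}

\textbf{Step 3.} \emph{Bypassing the marked cells.} For each marked cell $x$, add the circuit $\Gamma_x$ of Lemma \ref{circuits}, taken in $\Lat'$ at level $p_*$. Each discarded part of $\gamma$, together with the ends of the copies next to it, lies in the union of the boxes $\Lambda_{100R}(x)$ with $x$ marked.

Consider the added circuits whose enclosed regions are maximal. Two of these regions can overlap only if their circuits meet. It follows that the union of these circuits and the copies contains a path from a circuit around $0$ to a circuit around $ne$. With probability tending to $1$, all the circuits have diameter $O(R\log n)$. So the path reaches $0$ and $ne$ after adding $O(R\log n)$ sites.

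We now apply \eqref{circtail} with threshold $Ca/\epsilon$, using \eqref{top}. On the event where our bounds on $\gamma$ hold, the expected total cost of the circuits is at most
\[
C(a/\epsilon)\,\epsilon^2n/R+C\epsilon an/R\le C\epsilon\mu n.
\]

Apart from the $O(R\log n)$ added sites, all labels on the path are at most $1/2+O(R^{-3/4})$, which is less than $1/2+\delta_0$. Changing the weights from $g$ to $\hat g$ therefore does not increase the cost of these sites. The added sites, and the exceptional event of probability $o(1)$, contribute $o(n)$ in expectation because $\hat g$ is bounded.

Take expectations in \eqref{copycost}, use \eqref{Delta}, divide by $n$ and let $n\to\infty$. We get $\hat\mu(u')\le(1+C\epsilon)\mu$ for large $j$ along our subsequence, with an absolute constant $C$. Since $\epsilon$ and the initial subsequence were arbitrary, the proposition follows. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{const}}\label{end}
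\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem fails for some $\epsilon$. Then there are laws $F_j$ satisfying \eqref{basic} and \eqref{near} with $\delta=1/j$, and unit vectors with $\mu_{F_j}(u_j')>(1+\epsilon)\mu_{F_j}(u_j)$. Truncating the weights at a sufficiently high value, depending on $j$, preserves all these properties. This contradicts Proposition \ref{key} with $\hat g_j=g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
The weights dominate $I$ times Bernoulli weights, so \eqref{yao} gives the lower bound.

For the upper bound, fix $I'>I$, a sequence $p_j\uparrow1/2$ and unit vectors $u_j$. Since $G(I')>0$, there is $\delta_0>0$ such that $F_{p_j}(I')\ge1/2+\delta_0$ for large $j$. Let $g_j=I'\one_{(p_j,1]}$. Let $\hat g_j$ be the quantile function of $F_{p_j}$, truncated so high that its time constant in direction $u_j$ is at least $(1-1/j)\mu_{F_{p_j}}(u_j)$. Then $\hat g_j\le g_j$ on $[0,1/2+\delta_0]$. Proposition \ref{key} and \eqref{yao} give
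\[
\limsup_jL(p_j)\mu_{F_{p_j}}(u_j)\le I'\nu.
\]
Let $I'\downarrow I$.
\end{proof}

\end{document}
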